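\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: #2.}\par\nopagebreak}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remar}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\begin{document}

\title{The extension problem for arbitrary graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
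We determine when an extension of two graph $C^*$-algebras is stably isomorphic to a graph $C^*$-algebra. The graphs are arbitrary countable graphs, and no assumption is made on the ideal lattices or the real rank.
\end{abstract}

\maketitle

\section{Introduction}

A basic test of any class of $C^*$-algebras is its behavior under extensions. Given
\begin{equation}\label{ses}
\mathfrak e:\qquad 0\longrightarrow\I\longrightarrow\A\overset{\pi}{\longrightarrow}\B\longrightarrow0
\end{equation}
with $\I$ and $\B$ in the class, one wants to know what it takes for $\A$ to be in the class too. For AF algebras it takes nothing, by a theorem of L.~G.~Brown (see \cite[Chapter~9]{Eff}). Graph $C^*$-algebras include the AF algebras up to stable isomorphism (\cite{Dri}), but for them there are obstructions. The \emph{extension problem} is to find all of these.

Eilers, Gabe, Katsura, Ruiz and Tomforde (\cite{EGKRT}) solved the problem for essential extensions with $\I$ and $\B$ simple. Apart from conditions that concern only unital $\A$, they found two obstructions. The exponential map $\partial_0\colon K_0(\B)\to K_1(\I)$ must vanish, and $K_0(\A)_+$ must be all of $K_0(\A)$ when $\B$ is purely infinite. Bentmann (\cite{Ben}) showed that $\partial_0$ is the only obstruction for unital extensions of a Cuntz--Krieger algebra by a stabilized one, both of real rank zero. In \cite{EGKRT} the same is conjectured for unital graph $C^*$-algebras with finitely many ideals. For non-unital ones, even with finitely many ideals, the form of the answer is left open.

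In Theorem \ref{main} we solve the problem up to stable isomorphism for all countable graphs. The answer is local. Each strongly connected component with a cycle, in a graph for $\B$, generates an ideal $L$ whose top layer is stably a Kirchberg algebra or $C(\T)$. These \emph{cyclic} ideals can be recognized without reference to the graph. The theorem has two global conditions, both weak forms of real rank zero. It further asks that each cyclic ideal $L$ be the image of a smallest ideal $M$ of $\A$, and it imposes a positivity condition on $M$, together with pure largeness in the case of $C(\T)$. No condition links different components. The obstructions are listed in Table \ref{obs}, and none of them can be omitted. When $\I$ and $\B$ have real rank zero, the result is that $\A$ is stably isomorphic to a graph $C^*$-algebra exactly when
\[
\partial_0=0,\quad\text{and for every cyclic $L$ the ideal $M$ exists and }K_0(M)_+=K_0(M).
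\]

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
&Concerns&Automatic when&Failure\\\hline\hline
(1)&exponential map&$K_1(\I)=0$&\cite{EGKRT}\\\hline
(2)&corners of $\I$&$\I$ has real rank zero&\ref{examples}(a)\\\hline
(3)&existence of $M$&$\A$ has finitely many ideals&\ref{examples}(b)\\\hline
(3a)&order on $K_0(M)$&$\B$ is AF&\cite{EGKRT}\\\hline
(3b)&layers $C(\T)\otimes\K$&$\B$ has real rank zero&\ref{examples}(c), (d)\\\hline
\end{tabular}
\end{center}
\caption{The conditions of Theorem \ref{main}.}\label{obs}
\end{table}

As a consequence, being stably isomorphic to a graph $C^*$-algebra is a local property on the primitive ideal space of a separable $C^*$-algebra of real rank zero (Corollary \ref{local}). We also treat transfinite composition series (Corollary \ref{series}), and we prove the conjecture of \cite{EGKRT} up to stable isomorphism (Corollary \ref{conj}). Exact isomorphism of non-stable algebras is not addressed.

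The proofs in \cite{EGKRT} and \cite{Ben} construct a graph with the right invariant and then apply a classification theorem. We know of no classification theorem that would apply to $\A$ in our generality. Nor can one induct over the components of a graph for $\B$, since they may be ordered like the rational numbers. We therefore construct Cuntz--Krieger generators inside $\A$. Absorption of extensions provides them for one component at a time. The main difficulty is that this changes the generators of $\B$ at every component, and infinitely many such changes may cease to generate. We avoid this by making each change inside a subalgebra chosen in advance. The components are then connected by an infinite sequence of graph moves.

Several ingredients have a history. Realizing extension classes by adding edges to a graph goes back to Cuntz (\cite{Cun1}), and was developed in \cite{RTW} and \cite{EKTW}. The graph in Proposition \ref{single} is a variant of constructions in \cite{Szy2} and \cite{EKTW}. Statements related to Lemma \ref{fock} appear in \cite{ET} and, for finite graphs, in \cite{Cha}. The way we shrink lifts of projections is the one familiar from Brown's theorem.

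Section \ref{prelims} fixes notation and collects known results. Section \ref{one} deals with a single component, and Section \ref{many} with the passage to a whole graph. In Section \ref{mainsec} we prove the theorem and give corollaries and examples.

\section{Preliminaries}\label{prelims}

Graphs are countable, and $C^*$-algebras are separable except for multiplier and Calkin algebras. In $C^*(E)$ we have $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$. A subset of a $C^*$-algebra is \emph{full} if it generates the algebra as an ideal. An algebra or ideal is \emph{generated by projections} if its projections form a full subset. If it is also stable, it has an approximate unit of projections, by \cite{Bro}. We write $\precsim$ for Cuntz subequivalence and $np$ for a direct sum of $n$ copies of $p$. For a projection $p$ and $a\geq0$ in $D$, we have $p\precsim a$ exactly when $\overline{aDa}$ contains a projection equivalent to $p$.

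Every graph $C^*$-algebra is stably isomorphic to that of a row-finite graph without sinks (\cite{DT}), and its stabilization is a graph $C^*$-algebra (\cite{Tom}). So \emph{all graphs in our proofs are row-finite}. We use the following facts about $D=C^*(E)\otimes\K$, along with its nuclearity, the UCT and the usual formulas for its $K$-theory.

\begin{enumerate}[(G1)]
\item Every projection in $D$ is equivalent to a finite direct sum of vertex projections. For projections, $np\precsim nq$ with $n\ge1$ implies $p\precsim q$. Two full projections with the same class in $K_0(D)$ are equivalent. (See \cite[Sections~6 and~7]{AMP}; the last statement follows from separativity.)
\item The ideals generated by projections are therefore those generated by hereditary sets $H\subseteq E^0$, and they correspond bijectively to the saturated hereditary sets. The ideal given by $H$ is the closed span of the $s_\alpha s_\beta^*\otimes k$ with $r(\alpha)=r(\beta)\in H$, and it is stably isomorphic to the $C^*$-algebra of the subgraph on $H$. For saturated $H$, the quotient is given by the subgraph on $E^0\setminus H$. The algebra $D$ is AF exactly when $E$ has no cycles. (See \cite{BPRS,Rae}.)
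\item A $*$-homomorphism on $C^*(E)$ is injective if it kills no $p_v$, and the image of $s_\mu$ has spectrum containing $\T$ for every cycle $\mu$ without an exit (\cite{Szy1}).
\item If $J$ is an ideal of $D$ generated by projections, then the exponential map $K_0(D/J)\to K_1(J)$ vanishes, and $pJp$ has an approximate unit of projections for every projection $p\in D$.
\end{enumerate}

For (G4), the first claim holds because vertex projections lift. The second reduces by (G1) to $p=p_v$. There we take $\sum s_\alpha s_\alpha^*$, summed over the paths $\alpha$ of length at most $n$ that start at $v$ and end at their first vertex in $H$.

\begin{defin}
An \emph{$E$-system} in a $C^*$-algebra $D$ consists of projections $q_v$ for $v\in E^0$, not necessarily orthogonal, and elements $t_e\in q_{s(e)}Dq_{r(e)}$ for $e\in E^1$, such that
\[
t_e^*t_f=\delta_{e,f}\,q_{r(e)}\qquad\text{whenever }s(e)=s(f).
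\]
Its \emph{defect} at a vertex $v$ that is not a sink is $d_v=q_v-\sum_{s(e)=v}t_et_e^*$. With $t_\mu$ the product along a path $\mu$, and $t_v=q_v$, we put
\[
Q_{v,n}=\sum_{s(\mu)=v,\ |\mu|=n}t_\mu t_\mu^*,\qquad
\Sp(v,w)=\overline{\operatorname{span}}\{t_\mu t_\nu^*: s(\mu)=v,\ s(\nu)=w,\ r(\mu)=r(\nu)\}.
\]
The system is \emph{pure} on an ideal $J$ if $E$ has no sinks and $Q_{v,n}b\to0$ for all $v\in E^0$ and $b\in J$. It is a \emph{presentation} of $D$ if its defects vanish and
\begin{enumerate}[(P1)]
\item the $q_v$ form a full subset of $D$, and $\Sp(v,w)=q_vDq_w$ for all $v,w$;
\item no $q_v$ is zero, and the spectrum of $t_\mu$ contains $\T$ for every cycle $\mu$ without an exit.
\end{enumerate}
\end{defin}

Given a presentation, (G3) shows that $p_v\mapsto q_v\otimes e_{v,v}$ and $s_e\mapsto t_e\otimes e_{s(e),r(e)}$ define an isomorphism of $C^*(E)$ onto a full hereditary subalgebra of $D\otimes\K(\ell^2(E^0))$. Hence a stable $C^*$-algebra is a graph $C^*$-algebra if and only if it has a presentation. By (G1), every projection $p\in D$ then has a \emph{decomposition}: a finite sum $p=\sum_jx_jx_j^*$ in which each $x_j^*x_j$ is one of the $q_v$.

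The spaces $\Sp(v,w)$ are closed under adjoints and composable products. Say that a system \emph{spans} a subalgebra $T$ on a set $V$ of vertices if $q_v\in T$ and $q_vTq_w\subseteq\Sp(v,w)$ for all $v,w\in V$. In that case $V$ may be enlarged by any vertices $u$ for which
\begin{equation}\label{add}
q_u=\textstyle\sum_i y_iy_i^*\quad\text{with } y_i\in T\cap\Sp(u,v_i)\text{ and } v_i\in V,
\end{equation}
since $q_ua=\sum_i y_i(y_i^*a)$.

\begin{lemma}\label{glue}
Let $J$ be an ideal of $D$ with a presentation over a graph $F$. Suppose that an $E$-system in $D$ is pure on $J$, and that its image is a presentation of $D/J$. Then the two systems extend to a presentation of $D$, over a graph obtained from $E\sqcup F$ by adding edges from $E$ to $F$.
\end{lemma}

\begin{proof}
For $v\in E^0$ the defect $d_v$ lies in $J$. Choose a decomposition of it, and add one edge from $v$ to $F$ for each term. The enlarged system has no defects, and its projections form a full set. The projection
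\[
q_v-Q_{v,n}=\sum_{s(\mu)=v,\ |\mu|<n}t_\mu d_{r(\mu)}t_\mu^*,
\]
computed in $E$, is a finite sum of terms $t_\alpha t_\alpha^*$ with $\alpha$ a path ending in $F$. By purity, any $b\in q_vJq_w$ is therefore a limit of sums of terms $t_\alpha(t_\alpha^*bt_\beta)t_\beta^*$ with $\alpha,\beta$ ending in $F$. Here we take $\alpha=v$ if $v\in F^0$, and likewise for $\beta$. Since $t_\alpha^*bt_\beta\in\Sp(r(\alpha),r(\beta))$, we get $q_vJq_w\subseteq\Sp(v,w)$. Modulo $J$ the space $\Sp(v,w)$ is dense in $q_vDq_w$, so (P1) holds. A cycle without an exit lies in $F$ or in $E$, so (P2) is inherited from $J$ or from $D/J$.
\end{proof}

\begin{lemma}\label{cut}
Let $\pi\colon D\to D/J$ be a quotient map, $p\in D$ a projection, and $(e_n)$ an approximate unit of projections for $pJp$. Each of the following holds for all large $n$.
\begin{enumerate}[(a)]
\item If $q$ is a projection and $x\in\pi(qDp)$ satisfies $x^*x=\pi(p)$, then $x$ lifts to some $t\in qD$ with $t^*t=p-e_n$.
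\item If $a\in D_+$ and $\pi(p)\precsim\pi(a)$, then $p-e_n\precsim a$.
\item If $M$ is an ideal of $D$ and $\pi(p)\in\pi(M)$, then $p-e_n\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h\in pDp$ is a positive lift of $\pi(p)$, then $(p-e_n)h(p-e_n)$ is invertible in $(p-e_n)D(p-e_n)$ for large $n$. For (a), take $h=y^*y$ with $y\in qDp$ a lift of $x$, and use the polar decomposition of $y(p-e_n)$. For (b) take $h$ of the form $y^*ay$, and for (c) take $h\in M$.
\end{proof}

\begin{lemma}\label{liftproj}
Suppose in \eqref{ses} that $\A$ is stable, that $\partial_0=0$, and that $\I$ and all corners $p\I p$ by projections $p\in\A$ have approximate units of projections. Then for every ideal $M$ of $\A$, each projection in $\pi(M)$ lifts to a projection in $M$.
\end{lemma}

\begin{proof}
Let $\bar p\in\B$ be a projection. Since $\partial_0[\bar p]=0$, we have $\bar p\oplus1_n\sim\pi(q)$ for some $n$ and some projection $q$ over the unitization of $\A$. Apply Lemma \ref{cut}(a) to the summand $1_n$. This gives a partial isometry $t$ with $tt^*\le q$ and $\pi(q-tt^*)\sim\bar p$, and $q-tt^*$ is a matrix over $\A$. In a stable algebra equivalent projections are homotopic, and a projection homotopic to a liftable one is liftable. So $\bar p$ lifts to $\A$, and Lemma \ref{cut}(c) finishes the proof.
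\end{proof}

An extension $0\to J\to D\to Q\to0$ is \emph{purely large} (\cite{EK}) if for every $a\in D_+\setminus J$, the algebra $\overline{aJa}$ contains a stable $C^*$-subalgebra that is full in $J$. We count the case $J=0$ as purely large.

\begin{lemma}\label{PL}
If the extension is purely large, then $b\precsim a$ for all $b\in J_+$ and $a\in D_+\setminus J$. Conversely, it is purely large if $J$ has a full set of projections $r$ that satisfy $r\precsim a$ for all $a\in D_+\setminus J$.
\end{lemma}

\begin{proof}
Let $h$ be strictly positive in a stable subalgebra of $\overline{aJa}$ that is full in $J$. For each $\varepsilon>0$ there is $n$ with $(b-\varepsilon)_+\precsim nh\precsim h\precsim a$. For the converse, let $r'\in\overline{aJa}$ be a copy of one of the given projections. Then $(1-r')a(1-r')$ lies in $\overline{aDa}\setminus J$ and is orthogonal to $r'$. By induction, $\overline{aJa}$ contains mutually orthogonal copies of a full sequence of projections, each repeated infinitely often. These give a direct sum of copies of $\K$ that is full in $J$.
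\end{proof}

We use the absorption theorem of Elliott and Kucerovsky in the following form. Gabe showed that it is valid for non-unital quotients.

\begin{theor}[\cite{EK,Gab}]\label{absorb}
Let $J$ be stable and let $Q$ be nuclear and non-unital. Every purely large extension of $Q$ by $J$ is absorbing. Consequently, if two such extensions have the same class in $KK^1(Q,J)$, there is an isomorphism between their middle algebras that maps $J$ onto $J$ and induces the identity on $Q$.
\end{theor}

\section{Lifting a single component}\label{one}

By a \emph{component} of a graph we mean a strongly connected component that contains a cycle, with all the edges between its vertices. Vertices in no component are \emph{acyclic}. A component consisting of a single cycle is a \emph{circle}, and its $C^*$-algebra is stably isomorphic to $C(\T)$. Any other component is a \emph{Kirchberg component}. Its $C^*$-algebra is a Kirchberg algebra, and each of its vertices has two return paths, so that its vertex projections are properly infinite in any system.

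\begin{lemma}\label{fock}
Let $C$ be a strongly connected graph with a cycle. Suppose that a $C$-system in $D$ is pure on an ideal $J$, that its image is a presentation of $D/J$, and that its defects are full in $J$. Then the extension of $D/J$ by $J$ is purely large.
\end{lemma}

\begin{proof}
By Lemma \ref{PL} it suffices to show that $d_v\precsim a$ for $v\in C^0$ and $a\in D_+\setminus J$. Replacing $a$ by a suitable $q_uy^*ayq_u$, we may assume that $a\in q_uDq_u$ for a vertex $u$, and that the image of $a$ in $D/J$ has norm one. Choose $b\in J$ and a formally self-adjoint finite sum $x=\sum c_{\mu,\nu}t_\mu t_\nu^*$, over paths starting at $u$, with $\|a-x-b\|<1/5$.

Let $H$ be the $\ell^2$-space of the paths in $C$ that end at $v$, and let $S_e$ act on $H$ by prefixing $e$. These operators satisfy the Cuntz--Krieger relations modulo compacts. All vertex projections have infinite rank, and if $C$ is a circle its cycle acts as a unilateral shift. By (G3), $C^*(C)$ embeds in the Calkin algebra of $H$. So the essential spectrum of $X=\sum c_{\mu,\nu}S_\mu S_\nu^*$ contains a point larger than $4/5$.

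Choose $n$ with $\|Q_{u,n}b\|<1/5$. Only finitely many paths of length less than $n$ start at $u$. Hence there is a finitely supported unit vector $\xi\in H$, supported on paths from $u$ of length at least $n$, with $\langle X\xi,\xi\rangle>3/5$. Put $z=\sum_\mu\xi(\mu)t_\mu d_v$. Since $d_vt_e=0$ whenever $s(e)=v$, we have
\[
z^*z=d_v,\qquad z^*xz=\langle X\xi,\xi\rangle d_v,\qquad Q_{u,n}z=z.
\]
Thus $z^*az\geq d_v/5$, and $d_v\precsim a$.
\end{proof}

\begin{defin}
An ideal $L$ of a stable graph $C^*$-algebra is \emph{cyclic} if it is generated by projections, it has a largest proper ideal $L^-$ among those generated by projections, and $L/L^-$ is not AF.
\end{defin}

\begin{lemma}\label{cyclic}
The cyclic ideals of $C^*(E)\otimes\K$ are the ideals generated by the components of $E$. If $L$ is generated by the component $C$, then $L^-$ is generated by the defects of the canonical $C$-system, and the image of this system is a presentation of $L/L^-$. The system is pure on $L^-$, and $L$ is a purely large extension of $L/L^-$ by $L^-$.
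\end{lemma}

\begin{proof}
Let $H$ be the set of vertices that can be reached from $C$. In the subgraph on $H$, the set $H\setminus C^0$ is saturated and hereditary, and it contains every proper hereditary set. By (G2), the ideal $L$ generated by $C$ is cyclic and $L/L^-$ is presented by $C$. The ideal $L^-$ is generated by $H\setminus C^0$, hence by the ranges of the edges leaving $C$. If $\alpha$ ends in $H\setminus C^0$, then $Q_{v,n}s_\alpha=0$ for $n\ge|\alpha|$. So the system is pure on $L^-$, and Lemma \ref{fock} applies.

Conversely, if $L$ is cyclic then the graph of $L/L^-$ contains a cycle. Its component generates an ideal contained in $L$ but not in $L^-$, and this ideal must be $L$.
\end{proof}

\begin{propo}\label{single}
Let $0\to J\to D\to Q\to0$ be a purely large extension with vanishing exponential map. Suppose that $J$ is stable and generated by projections, and that $Q=C^*(C)\otimes\K$ for a strongly connected graph $C$ with a cycle. If $C$ is a circle, suppose also that the index map sends a generator of $K_1(Q)$ to the class of a full projection of $J$.

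Then there are a strongly connected graph $C'$ with a cycle and a $C'$-system in $D$ that is pure on $J$ and whose image is a presentation of $Q$.
\end{propo}

\begin{proof}
We may assume $J\neq0$. If $C$ is a circle, let $C'$ be a single loop. Otherwise let $A_C$ be the adjacency matrix of $C$, and let $N$ be the direct sum of $A_C-1$ and an infinite identity matrix, indexed by $\N$. Let $P$ be the sum of the entrywise absolute value of $N$ and the tridiagonal matrix of ones. Define $C'$ by
\[
A_{C'}-1=\begin{pmatrix}N+P&P\\1&1\end{pmatrix}
=\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}N&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
This graph is infinite, row-finite and strongly connected, with at least two loops at each vertex. By the factorization, $C^*(C')$ has the same $K$-groups as $C^*(C)$. So in both cases we may identify $Q$ with $C^*(C')\otimes\K$, using the Kirchberg--Phillips theorem (\cite{Phi}) in the second.

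Add to $C'$ one edge from each vertex $v$ to a new sink, and let $\mathcal T$ be the stabilized $C^*$-algebra of the result. It is an extension of $Q$ by $\mathcal K=\bigoplus_{v}\K$, whose class we call $\theta\in KK^1(Q,\mathcal K)$. The group $K_0(\mathcal T)$ is free on the vertices of $C'$, and $K_1(\mathcal T)=0$. By the UCT, the exact sequence
\[
KK(\mathcal T,J)\longrightarrow KK(\mathcal K,J)\overset{\theta\otimes\,\cdot}{\longrightarrow}KK^1(Q,J)\longrightarrow KK^1(\mathcal T,J)
\]
takes the form
\[
\prod_vK_0(J)\overset{1-A_{C'}}{\longrightarrow}\prod_vK_0(J)\longrightarrow KK^1(Q,J)\longrightarrow\operatorname{Hom}(K_0(\mathcal T),K_1(J)).
\]
The last map sends the class $[D]$ of our extension to a homomorphism that factors through the exponential map. Hence $[D]=\theta\otimes\xi$ for some $\xi\in\prod_vK_0(J)$.

We claim that $\xi$ can be taken of the form $([x_v])_v$ for a full family of projections $x_v\in J$. For the loop, $\xi$ is, up to a fixed sign, the index of the canonical generator of $K_1(Q)$. After composing the identification of $Q$ with $z\mapsto\bar z$ if necessary, the claim is then our hypothesis. In the other case, index an approximate unit of projections $(e_v)$ of $J$ by the infinite set of vertices of $C'$. Choose $\eta_v\in K_0(J)_+$ with $\xi_v+\eta_v-[e_v]\in K_0(J)_+$, and replace $\xi$ by
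\[
\xi+(A_{C'}-1)\eta=(\xi+\eta)+(A_{C'}-2)\eta.
\]
Since $A_{C'}-2$ has nonnegative entries, the $v$th coordinate is now the class of a projection dominating $e_v$. This proves the claim.

As the $x_v$ are full and $J$ is stable, the Hilbert $J$-module $\bigoplus_v\ell^2\otimes x_vJ$ is isomorphic to $J$ (\cite{Bro}). So there is a nondegenerate $*$-homomorphism $\varphi\colon\mathcal K\to J$ that takes the minimal projections of the $v$th summand to projections equivalent to $x_v$. Let $D'$ be the pushout of $\mathcal T$ along $\varphi$. It is an extension of $Q$ by $J$ with class $\theta\otimes[\varphi]=[D]$.

The canonical $C'$-system in $\mathcal T$ is pure on $\mathcal K$. Its image in $D'$ is therefore pure on $J=\overline{\varphi(\mathcal K)J}$, and its defects are equivalent to the $x_v$. By Lemma \ref{fock}, $D'$ is purely large. The isomorphism $D'\cong D$ of Theorem \ref{absorb} carries this system to one as required.
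\end{proof}

\section{Lifting a whole graph}\label{many}

We now assume that all components lift, and we connect them. The edges between components need not lift as they stand, so we replace them by long paths.

\begin{propo}\label{whole}
Let $\mathfrak e$ satisfy the hypotheses of Lemma \ref{liftproj}, and let $(p_v,s_e)$ be a presentation of $\B$ over a graph $E$ without sinks. Suppose that its restriction to each component of $E$ lifts to a system in $\A$ that is pure on $\I$. Then there is a system in $\A$ that is pure on $\I$ and whose image is a presentation of $\B$.
\end{propo}

\begin{proof}
We first prepare $E$. Suppose that $v$ lies in a component $C$ and emits edges that leave $C$. Let $\bar d_v$ be the defect at $v$ of the restriction to $C$. Add a vertex $v^+$ with projection $\bar d_v$ and an edge from $v$ to $v^+$ with element $\bar d_v$, and let the edges that left $C$ at $v$ start at $v^+$ instead. By \eqref{add} we still have a presentation, and $v^+$ is acyclic. The defect of the lifted $C$-system at $v$ lifts both the new vertex and the new edge. Lift the projections of all other acyclic vertices by Lemma \ref{liftproj}. Every vertex $v$ now has a lift $q_v$, and only the edges emitted by acyclic vertices remain to be lifted.

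For each acyclic $w$, choose projections $q_w=q_{w,0}\geq q_{w,1}\geq\cdots$ with image $p_w$ such that $q_{w,n}b\to0$ for all $b\in\I$. This is done inductively, using approximate units of the corners $q_{w,n}\I q_{w,n}$. Let $G_0$ be the graph obtained from $E$ by replacing the edges emitted by each acyclic $w$ by a tail
\[
w=(w,0)\to(w,1)\to(w,2)\to\cdots.
\]
We get a $G_0$-system in $\A$ with defects in $\I$ by assigning $q_{w,n}$ both to the vertex $(w,n)$ and to the tail edge that ends there.

To check purity, call a vertex $v$ \emph{pure} if $Q_{v,n}b\to0$ for all $b\in\I$. Let $Z$ be a finite set of paths from $v$ such that every sufficiently long path from $v$ has exactly one initial segment in $Z$. For large $n$ we have $Q_{v,n}=\sum_{\mu\in Z}t_\mu Q_{r(\mu),n-|\mu|}t_\mu^*$. So if all paths in $Z\setminus Z'$ end at pure vertices, where $Z'\subseteq Z$, then
\begin{equation}\label{puretest}
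\limsup_n\|Q_{v,n}b\|\le\Big\|\sum_{\mu\in Z'}t_\mu t_\mu^*\,b\Big\|\qquad(b\in\I).
\end{equation}
The tail vertices of $G_0$ are pure. For $v$ in a component $C$, let $Z'$ consist of the paths of length $m$ in $C$ from $v$, and let $Z\setminus Z'$ consist of the paths of length at most $m$ that leave $C$ with their last edge. Letting $m\to\infty$ in \eqref{puretest} shows that $v$ is pure.

Enumerate the acyclic vertices as $w_1,w_2,\dots$, enumerate all vertices of $E$, and fix a dense sequence $(b_j)$ in $\I$. We construct graphs $G_k$ carrying systems that are pure on $\I$ and have defects in $\I$. Each edge of $G_k$ will lie over a path of $E$, possibly of length zero, under the map $(w,n)\mapsto w$. At each stage finitely many paths are declared \emph{protected}.

Suppose that $G_{k-1}$ is given, and let $w=w_k$. Choose $n_k$ larger than every $n$ for which $(w,n)$ lies on a protected path. Cut off the tail of $w$ after the vertex $z=(w,n_k)$. Let $e$ run through the edges of $E$ emitted by $w$. Since $w$ is acyclic, no path in $G_{k-1}$ from $r(e)$ meets the tail of $w$.

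The row $(s_e)_e$ is a partial isometry from $\bigoplus_ep_{r(e)}$ onto $p_w=\pi(q_z)$. By purity, the projections $\bigoplus_e(q_{r(e)}-Q_{r(e),m})$, computed in $G_{k-1}$, form an approximate unit for the corner of $\I$ given by $\bigoplus_eq_{r(e)}$. By Lemma \ref{cut}(a) there are $m$ and lifts $y_e\in q_z\A$ of the $s_e$ with
\[
y_e^*y_f=\delta_{e,f}\,Q_{r(e),m}.
\]
For each $e$, and each path $\mu$ of length $m$ in $G_{k-1}$ starting at $r(e)$, add an edge from $z$ to $r(\mu)$ with element $y_et_\mu$, and protect $\mu$. This defines $G_k$ and its system. The defect at $z$ lies in $\I$. No edge added earlier has lost its range, because that range is the end of a protected path.

The vertices from which the tail of $w$ cannot be reached remain pure. Hence $z$ is pure, since its edges end at such vertices. For any other vertex $v$, take the paths of length $m'$ from $v$ in $G_{k-1}$, and truncate at $z$ those that meet $z$. Apply \eqref{puretest} with $Z'$ the set of paths that avoid $z$, and let $m'\to\infty$. This shows that the $G_k$-system is pure. To finish the stage, choose $m_k$ such that, in $G_k$,
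\begin{equation}\label{protect}
\|Q_{v,m_k}b_j\|<1/k\qquad\text{for $j\le k$ and the first $k$ vertices $v$ of $E$},
\end{equation}
and protect all paths of length $m_k$ from these vertices.

Let $G$ be the limit graph, or the last $G_k$ if the process stops. It is row-finite and has no sinks. Later stages do not change the edges emitted by a vertex on a protected path, so \eqref{protect} remains true in $G$. Thus all vertices of $E$ are pure in $G$. So are the remaining vertices, because $Q_{(w,n),m}=Q_{w,n+m}$.

It remains to see that the image of the $G$-system is a presentation of $\B$. Its defects vanish. The tail edges become the projections $p_w$, and the edges emitted by components are those of $E$. For an edge $e$ emitted by $w_k$ we have
\[
s_e=\sum_\mu\pi(y_et_\mu)\,\pi(t_\mu)^*\in\Sp(w_k,r(e)),
\]
because the paths $\mu$ survive in $G$. So the image spans $\B$ on $E^0$, and by \eqref{add} on $G^0$. This is (P1). Finally, a cycle of $G$ through a tail vertex would give a cycle of $E$ through an acyclic vertex. So $G$ has the same components as $E$, with the same exits, and (P2) follows.
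\end{proof}

\section{The main result}\label{mainsec}

We state the theorem for stable algebras. For an arbitrary extension whose ends are stably isomorphic to graph $C^*$-algebras, it is applied to $\mathfrak e\otimes\K$.

\begin{theor}\label{main}
Let $0\to\I\to\A\overset{\pi}{\to}\B\to0$ be an extension in which $\A$ is stable and $\I$ and $\B$ are graph $C^*$-algebras. Then $\A$ is a graph $C^*$-algebra if and only if the following hold.
\begin{enumerate}[(1)]
\item The exponential map $\partial_0\colon K_0(\B)\to K_1(\I)$ vanishes.
\item For every projection $p\in\A$, the algebra $p\I p$ has an approximate unit of projections.
\item For every cyclic ideal $L$ of $\B$ there is a smallest ideal $M$ of $\A$ with $\pi(M)=L$. Moreover, with $M^-=M\cap\pi^{-1}(L^-)$:
\begin{enumerate}[(a)]
\item if $L/L^-$ is purely infinite, then $K_0(M)_+=K_0(M)$;
\item if $L/L^-\cong C(\T)\otimes\K$, then $0\to M^-\to M\to L/L^-\to0$ is purely large, and its index map sends a generator of $K_1(L/L^-)$ to the class of a full projection of $M^-$.
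\end{enumerate}
\end{enumerate}
In that case every presentation of $\I$ extends to a presentation of $\A$, over a graph in which the graph of $\I$ is a hereditary subgraph.
\end{theor}

\begin{proof}\mbox{}

\step{1}{Necessity}
Let $\A=C^*(G)\otimes\K$. The ideal $\I$ is generated by projections, so (1) and (2) follow from (G4), and $\B$ is given by the complement of a saturated hereditary set. By Lemma \ref{cyclic}, a cyclic ideal $L$ of $\B$ is generated by a component $C$ of $G$. Let $M$ be the cyclic ideal of $\A$ generated by $C$, and let $M^-$ be its ideal from Lemma \ref{cyclic}. Then $\pi(M)=L$ and $\pi(M^-)=L^-$. Also $M\cap\I\subseteq M^-$, since $M\cap\I$ is a proper ideal of $M$ generated by projections. So $M^-=M\cap\pi^{-1}(L^-)$.

If $M'$ is an ideal with $\pi(M')=L$, then $\pi(M\cap M')=L$. By pure largeness $M\cap M'$ contains $M^-$, so it equals $M$. Thus $M$ is smallest.

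If $C$ is a Kirchberg component, then $M$ has a full properly infinite projection. In that situation every element of $K_0$ is the class of a full projection (\cite{Cun2}), and (3a) follows. If $C$ is a circle, its cycle gives an isometry in a corner of $M$ that lifts a generator of $K_1(L/L^-)$. The complement of its range projection in that corner is full in $M^-$. With Lemma \ref{cyclic} this gives (3b).

\medskip
From now on we assume (1)--(3). Lemma \ref{liftproj} then applies.

\step{2}{The ideals $M\cap\I$}
Let $L$ be cyclic. We claim that $M\cap\I$ is generated by projections, and that
\begin{equation}\label{dom}
r\precsim a\qquad\text{for every projection $r\in M\cap\I$ and every $a\in M_+\setminus M^-$.}
\end{equation}
A full projection of $L$ lifts to a projection $q\in M$, which is full in $M$ by minimality. So $q\I q$ is full in $M\cap\I$, and the first claim follows from (2).

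In case (3b), \eqref{dom} follows from Lemma \ref{PL}. In case (3a), Lemma \ref{cyclic} shows that every element of $L\setminus L^-$ is full in $L$. By minimality, every element of $M\setminus M^-$ is full in $M$. Since $L/L^-$ is purely infinite and simple, $\pi(q)\precsim\pi(a)$ modulo $L^-$. By (G4) and Lemma \ref{cut}(b), $\pi(a)$ dominates a projection in $L\setminus L^-$. Lifting this to $M$ and using Lemma \ref{cut}(b) again, we find a projection $p\in M\setminus M^-$ with $p\precsim a$.

As $p$ is full and $-[p]\geq0$, we have $(k+1)p\precsim kp$ for some $k\geq1$. Then $kp$ dominates every multiple of $p$, and hence dominates $kr$. By (2), $kr\precsim ke$ for some projection $e\in p\I p$. Now (G1), applied in $\I$, gives $r\precsim e\le p\precsim a$.

\step{3}{A subalgebra for each component}
Take a presentation of $\B$ over a graph $E$ without sinks. We may assume that every circle has the form $v\to v'\to v$, where $v'$ emits and receives no other edges. To see this, let $e_1\cdots e_n$ be the cycle and $v=s(e_1)$. Replace $e_1$ by edges carrying the paths $e_1\mu$, where $\mu$ is either $e_2\cdots e_n$ or a path $e_2\cdots e_{i-1}f$ with $2\le i\le n$ and $f$ an exit at $s(e_i)$. This is again a presentation, because $s_{e_1}=\sum_\mu s_{e_1\mu}s_\mu^*$. The circle is now a loop at $v$, which we subdivide. We call the edge from $v'$ to $v$ the \emph{closing edge} of the circle.

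Tensoring the extension with $\K$ once more, we may assume that $\B=C^*(E)\otimes\K$, and that $\pi^{-1}(S\otimes\K)$ is stable for every $C^*$-subalgebra $S$ of $C^*(E)$. For a component $C$, define a subgraph $E_C$ as follows.
\begin{itemize}
\item If $C$ is a Kirchberg component, $E_C$ consists of $C$, the edges leaving $C$, and their ranges.
\item If $C$ is a circle, $E_C$ consists of all vertices and edges that can be reached from $C$, except for the closing edges of the other circles.
\end{itemize}
Every vertex of $E_C$ can be reached from $C$ within $E_C$, since a shortest path from $C$ uses no closing edge of another circle. Every vertex of $E_C$ emits either all or none of its edges in $E$. So $T=T_C=C^*(E_C)\otimes\K$ is a subalgebra of $\B$, by (G3).

The algebra $T$ is a cyclic ideal in itself, and $T^-$ is presented by the subgraph $F_C$ of $E_C$ on the vertices outside $C$. Let $L$ be the cyclic ideal of $\B$ generated by $C$. Then $T\subseteq L$, and $T^-$ is a full subalgebra of $L^-$. The algebra $Q=T/T^-=C^*(C)\otimes\K$ embeds in $L/L^-$ as a full hereditary subalgebra. Put
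\[
D=M\cap\pi^{-1}(T),\qquad J=M\cap\pi^{-1}(T^-)=D\cap M^-.
\]
We check the hypotheses of Proposition \ref{single} for $0\to J\to D\to Q\to0$.

The ideal $J$ is stable. Projections in $T$ lift to $M$, hence to $D$. So the exponential map vanishes, and $J$ is generated by projections because $T^-$ and $M\cap\I$ are.

For pure largeness, let $r\in J$ be a projection and let $a\in D_+\setminus J$. Every nonzero hereditary subalgebra of $Q$ is infinite-dimensional, so there are orthogonal positive elements $a_1,a_2\in\overline{aDa}\setminus J$. By Lemmas \ref{cyclic} and \ref{PL}, $\pi(r)\precsim\pi(a_1)$ in $T$. By Lemma \ref{cut}(b), $r-e\precsim a_1$ in $D$ for some projection $e\in r\I r$. By \eqref{dom} we have $e\precsim a_2$, and this is implemented in $M\cap\I\subseteq D$. Thus $r\precsim a$ in $D$, and Lemma \ref{PL} applies.

\step{4}{The index at a circle}
Let $C$ be a circle. Let $\zeta\in K_1(Q)=K_1(L/L^-)$ be the generator from (3b), with index $[X]$ for a full projection $X\in M^-$. Let $\xi\in K_0(J)$ be the index of $\zeta$ for the extension $D$. We must show that $\xi$ is the class of a full projection of $J$.

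We first show that $\pi_*\xi\in K_0(T^-)$ is the class of a full projection $R'$ of $T^-$. We have $\pi_*\xi=\pm[R]$, where $R$ is the defect of the $C$-system at $v$, and $R$ is full in $T^-$. So suppose that the sign is negative. Then
\begin{equation}\label{flip}
[R]+[\pi(X)]=0\qquad\text{in }K_0(L^-).
\end{equation}
Let $H$ be the saturation in $F_C$ of the set of vertices that can be reached from a cycle of $F_C$. The cycles of $F_C$ are those in its Kirchberg components. For a circle $w\to w'\to w$ below $C$, the vertex $w'$ is a sink of $F_C$ that receives only from $w$, so $w\in H$ if and only if $w'\in H$. Hence $H$ remains saturated and hereditary when the closing edges are put back, that is, in the graph of $L^-$.

If $H\neq F_C^0$, then $L^-$ has a nonzero quotient given by a graph without Kirchberg components. This quotient has a full projection, so it has an ideal that is maximal among the proper ideals generated by projections. Dividing by it, we get an algebra that is AF or isomorphic to $C(\T)\otimes\K$, and in which $R$ is nonzero. This contradicts \eqref{flip}. So $H=F_C^0$, and $T^-$ is generated by properly infinite projections. Since $R$ is full, a finite direct sum of these is full. As in Step 1, every class in $K_0(T^-)$ is then that of a full projection, and $R'$ exists.

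The projections $R'$ and $\pi(X)$ are full in $L^-$ and have the same class there, so they are equivalent by (G1). Lift $R'$ to a projection $Y\in J$. By Lemma \ref{cut}(a), $X\sim(Y-f)\oplus e$ for projections $f\le Y$ and $e$ in $M\cap\I$. Thus $X$ is equivalent to a projection $X'\in J$ with $\pi(X')\sim R'$ in $T^-$. Since $X'$ is full in $M^-$, the ideal it generates in $J$ contains $M\cap\I$. That ideal also maps onto $T^-$, so $X'$ is full in $J$.

The class $\xi-[X']$ vanishes in $K_0(T^-)$, so it is the image of some $\eta\in K_0(M\cap\I)$. It also vanishes in $K_0(M^-)$, so $\eta$ is the index of an element of $K_1(L^-)$. Let $L_i$ be the cyclic ideals of $\B$ contained in $L^-$, and let $M_i$ be the corresponding ideals of $\A$. By minimality $M_i\subseteq M^-$. The quotient $L^-/\overline{\sum L_i}$ is AF by (G2), so $K_1(\overline{\sum L_i})\to K_1(L^-)$ is onto. By naturality of the index map, $\eta$ comes from the $K_0$-group of
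\[
N=\I\cap\overline{\textstyle\sum M_i}=\overline{\textstyle\sum(M_i\cap\I)}.
\]
This ideal is generated by projections, by Step 2. So $\eta=[Z_1]-[Z_2]$ for projections $Z_1,Z_2\in N$.

If $W\in J$ is a projection with $\pi(W)$ full in $L^-$, then $WM_iW\not\subseteq M_i^-$. By \eqref{dom}, $W$ dominates every projection in $M_i\cap\I$. Removing a copy of such a projection from $W$ does not change $\pi(W)$. By induction, $X'$ dominates all finite direct sums of such projections, and hence every projection in $N$. In particular $X'\sim Z_2\oplus X''$ in $J$ with $Z_2\precsim X''$. Then $X''$ is full in $J$, and $\xi=[X''\oplus Z_1]$, as required.

\step{5}{Replacing all components}
For each component $C$, Proposition \ref{single} now gives a $C'$-system in $D$ that is pure on $J$ and whose image presents $Q$. It is pure on $\I$, since its projections lie in $M$ and $M\cap\I\subseteq J$. Its image in $T_C$ is pure on $T_C^-$. By Lemma \ref{glue}, this image extends to a presentation of $T_C$ over a graph $G_C$, obtained from $C'\sqcup F_C$ by adding edges from $C'$ to $F_C$.

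We assemble a system in $\B$ over a graph $E'$ whose vertices are those of $E$ together with those of all the $C'$. The vertices of $C'$ emit their edges in $G_C$. Put $V_C=C^0$ for a Kirchberg component, and $V_C=\{v'\}$ for a circle $v\to v'\to v$. For $u\in V_C$, discard the edges emitted by $u$, choose a decomposition of $p_u$ in $T_C$ with respect to $G_C$, and let $u$ emit one edge for each term. All other vertices of $E$ keep their edges.

This system has no defects, and $E'$ has no sinks. Order the strongly connected classes of $E$ by reachability, and assign the vertices of $C'$ to the class of $C$. No edge of $E'$ goes up in this order. The edges that stay in the class of $C$ are those of $C'$, edges from $V_C$ to $C'$, and, for a circle, the edge from $v$ to $v'$. So the components of $E'$ are exactly the graphs $C'$, and (P2) is inherited from the $G_C$.

We verify (P1), with $\Sp$ referring to $E'$. If $C$ is a Kirchberg component, then $F_C$ has no edges, and $G_C$ is a subgraph of $E'$. So the system spans $T_C$ on $G_C^0$, and by \eqref{add} on $G_C^0\cup C^0$. It follows that
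\begin{equation}\label{oldedge}
s_e\in\Sp(s(e),r(e))
\end{equation}
for every edge $e$ of $E$ other than the closing edges: either $e$ was kept, or it is emitted by a Kirchberg component.

If $C$ is a circle, then $F_C$ contains no closing edge, so all its edges satisfy \eqref{oldedge}. Hence the system again spans $T_C$ on $G_C^0$. By \eqref{add} we may add first $v'$ and then $v$. So \eqref{oldedge} holds for the closing edges too, and the system spans $\B$ on $E^0$.

Finally, let $u$ be a vertex of some $C'$, and denote its projection in $\B$ by $p_u$. The $p_w$ with $w\in E_C^0$ are full in $T_C$, so $p_u=\sum_iy_iy_i^*$ with $y_i\in p_uT_Cp_{w_i}\subseteq\Sp(u,w_i)$ and $w_i\in E_C^0$. By \eqref{add}, (P1) holds.

We have obtained a presentation of $\B$ in which every component lifts to a system that is pure on $\I$. By Proposition \ref{whole} and Lemma \ref{glue}, any presentation of $\I$ extends to a presentation of $\A$ as stated.
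\end{proof}

If $\I$ has real rank zero, then (2) holds by \cite{BP}. If $\B$ has real rank zero, case (3b) does not occur. This gives the form of the theorem stated in the introduction.

Because presentations extend, the theorem can be iterated infinitely often. Suppose that a countable chain of ideals carries presentations, each extending the earlier ones as hereditary subgraphs. Then their union is a presentation of the closure of the union of the ideals, since each corner $q_v\A q_w$ already lies in one of them.

\begin{corol}\label{local}
Let $\A$ be the closed sum of ideals $\I_1,\I_2,\dots$, each stably isomorphic to a graph $C^*$-algebra. If every $(\I_m\cap\I_n)\otimes\K$ is generated by projections, then $\A$ is stably isomorphic to a graph $C^*$-algebra. In particular, every separable $C^*$-algebra of real rank zero has a largest ideal that is stably isomorphic to a graph $C^*$-algebra.
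\end{corol}

\begin{proof}
We may assume that $\A$ is stable. Suppose that $\I=\I_1+\dots+\I_{n-1}$ is a graph $C^*$-algebra. The ideal $\I\cap\I_n$ is generated by projections, so $\B=\I_n/(\I\cap\I_n)$ is a graph $C^*$-algebra, and the extension $\I_n$ of $\B$ satisfies (1)--(3). We check these conditions for the extension $\I+\I_n$ of $\B$ by $\I$.

Condition (1) is inherited. So is (3), because $\pi(M'\cap\I_n)=\pi(M')$ for every ideal $M'$ of $\I+\I_n$. For (2), let $p\in\I+\I_n$ be a projection, and lift $\pi(p)$ to a projection $q\in\I_n$. By Lemma \ref{cut}(a), $p$ is equivalent to the direct sum of a projection in $\I_n$ and a projection in $\I$. Both satisfy (2), so $p$ does. Thus the presentation of $\I$ extends to $\I+\I_n$, and we take the union over $n$.

In real rank zero all ideals are generated by projections. By separability, the closed sum of any family of ideals is that of a countable subfamily. This proves the last statement.
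\end{proof}

\begin{corol}\label{series}
Let $\A$ be stable, with a composition series $(\I_\alpha)$ whose factors are graph $C^*$-algebras. Then $\A$ is a graph $C^*$-algebra if and only if each extension $0\to\I_\alpha\to\I_{\alpha+1}\to\I_{\alpha+1}/\I_\alpha\to0$ satisfies (1)--(3).
\end{corol}

\begin{proof}
Sufficiency follows by transfinite induction. If $\A$ is a graph $C^*$-algebra, then (G4), Lemma \ref{liftproj} and induction show that every $\I_\alpha$ is generated by projections. Each $\I_\alpha$ is then a graph $C^*$-algebra, and Theorem \ref{main} applies.
\end{proof}

The factors may be stable AF algebras (\cite{Dri}), copies of $C(\T)\otimes\K$, or stable UCT Kirchberg algebras with free $K_1$ (\cite{Szy2}). For algebras built from these, the corollary is a criterion in which no graph appears.

\begin{corol}\label{conj}
Let $\I$ and $\B$ be stably isomorphic to unital graph $C^*$-algebras with finitely many ideals. An extension $\A$ of $\B$ by $\I$ is stably isomorphic to a graph $C^*$-algebra if and only if $\partial_0=0$.
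\end{corol}

\begin{proof}
Assume that $\A$ is stable and $\partial_0=0$. The algebras $\I$ and $\B$ have real rank zero, hence so does $\A$ (\cite{BP}), and every simple subquotient of $\A$ is purely infinite or $\K$ (cf.\ \cite[Section~4]{EGKRT}). The ideals of $\A$ mapping onto a cyclic ideal $L$ form a finite family closed under intersection, so $M$ exists. As in Step 2, $M$ has a full projection $q$, and $M^-$ is its only maximal ideal.

Suppose that $K_0(M)_+\ne K_0(M)$. Then no positive multiple of $-[q]$ is positive, so there is a positive homomorphism $\sigma\colon K_0(M)\to\mathbb R$ with $\sigma[q]=1$ (\cite[Chapter~4]{Goo}). The projections killed by $\sigma$ are those of a proper ideal $N$, and $\sigma$ descends to a map that is strictly positive on the nonzero projections of $M/N$. A minimal ideal of $M/N$ is therefore a copy of $\K$, on which $q$ has finite rank. Since $q$ is full, this ideal is a direct summand. So $M$ has $\K$ as a quotient, which is impossible because $M/M^-$ is purely infinite. Hence (3a) holds.
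\end{proof}

\begin{examp}\label{examples}
Conditions (1) and (3a) cannot be omitted even for simple $\I$ and $\B$, by the examples in \cite[Section~4]{EGKRT}. Each extension below, after stabilization, fails one of the remaining requirements and meets the others.
\begin{enumerate}[(a)]
\item Let $\I=C(\T)\otimes\K$. By Kasparov's stabilization theorem there is a multiplier projection $p$ with $p\I p\cong C_0(\T\setminus\{1\})\otimes\K$. Then $\I+\mathbb Cp$ is a split extension of $\mathbb C$ that fails (2).
\item The algebra $C(\N\cup\{\infty\})\otimes\mathcal O_2$ is a split extension of $\mathcal O_2$ by $c_0\otimes\mathcal O_2$. It has real rank zero, and all its subquotients have trivial $K$-theory. But the point $\infty$ has no smallest neighborhood, so $M$ does not exist.
\item Let $S$ be the unilateral shift. The algebra generated by $S\oplus S^*$ and $\K\oplus\K$ is a purely large extension of $C(\T)$. The indices of the two generators are $\pm(1,-1)$, and neither is the class of a projection.
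\item Let $\I=\mathcal O_2\otimes\K$, and let $\A$ consist of the pairs $(f,f(1)1+b)$ with $f\in C(\T)$ and $b\in\I$. Here $M=\A$, and the index is $0$, which is the class of a full projection of $\I$. The extension is not purely large, because $(f,0)$ annihilates $\I$ when $f(1)=0$.
\end{enumerate}
\end{examp}

\begin{remar}
Our construction uses infinite graphs even when $\A$ is a stabilized unital algebra. It therefore does not decide whether a non-stable extension is itself a graph $C^*$-algebra. By \cite{EGKRT}, that question involves further conditions already when the ideal and the quotient are simple.
\end{remar}

\end{document}
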